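\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\sgn{\operatorname{sgn}}

\title[The Zeros of the Turaev Cobracket]{The Zeros of the Turaev Cobracket and the Minimal Self-Intersection Number of a Curve on a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turaev asked whether powers of simple classes are the only free homotopy classes on an oriented surface whose cobracket $\Delta$ vanishes. Chas found further examples, the classes $u^iv^j$ where $u$ and $v$ are simple loops crossing once. We prove that there are no others, on any oriented surface. This was conjectured by Chas and Kabiraj. We also prove that if $\beta$ is primitive and $n\geq 2$, then $\Delta(\beta^n)$ has exactly $2n^2m(\beta)$ terms, where $m$ is the minimal self-intersection number. Thus Cahn's formula for $m$, which uses a refinement of $\Delta$, holds for $\Delta$ itself on every proper power. The count fails for $n=1$ on every surface with nonabelian fundamental group, including those of genus zero.
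\end{abstract}

\maketitle

\section{Introduction}
\noindent Throughout, $F$ is a connected oriented surface. It may have boundary, and it need not be compact or of finite type. Loops are oriented.

The Turaev cobracket $\Delta$ \cite{Turaev} splits a loop on $F$ in two at each of its self-intersection points and adds up the resulting pairs of free homotopy classes, with signs. Call a class \emph{simple} if it contains an embedded loop. Powers of simple classes have cobracket zero, and Turaev asked whether the converse holds. Chas \cite[Example 5.7]{Chas} showed that it does not: if two simple loops $u$ and $v$ cross once, then $\Delta(u^iv^j)=0$. Cahn \cite{Cahn} then constructed an operation $\mu$, with values in chord diagrams, through which $\Delta$ factors, and proved that $\mu$ vanishes exactly on powers of simple classes. We answer Turaev's question for $\Delta$ itself, by finding every class on which it vanishes.

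\begin{thm}\label{zeros}
A free homotopy class $\alpha$ on $F$ satisfies $\Delta(\alpha)=0$ if and only if one of the following holds:
\begin{enumerate}
\item $\alpha$ is a power of a simple class;
\item $\alpha$ is the class of $u^iv^j$, where $i,j\geq 2$, and $u$ and $v$ are simple loops which meet only at their base point and cross there transversally.
\end{enumerate}
\end{thm}

This proves a conjecture of Chas and Kabiraj \cite[Section 1]{ChasKabiraj}, who arrived at it through computer experiments on the one-holed torus. In particular, Turaev's question has a positive answer for null-homologous classes, and for classes which cannot be homotoped into an embedded one-holed torus.

Our second theorem concerns the minimal number $m(\alpha)$ of double points of a generic loop in $\alpha$. A nontrivial class is \emph{primitive} if it is not a proper power. The \emph{number of terms} $t(L)$ of a linear combination $L$ of basis elements is the sum of the absolute values of its coefficients. Cahn proved that $m(\alpha)=t(\mu(\alpha))/2+n-1$ when $\alpha$ is the $n$th power of a primitive class. We show that for $n\geq 2$ the chord diagrams are not needed.

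\begin{thm}\label{powers}
Let $\alpha=\beta^n$, where $\beta$ is a primitive class on $F$ and $n\geq 2$. Then
$$t(\Delta(\alpha))=2n^2m(\beta)\qquad\text{and}\qquad m(\alpha)=t(\Delta(\alpha))/2+n-1.$$
\end{thm}

So $m(\beta)=t(\Delta(\beta^2))/8$ for every primitive $\beta$, and an arbitrary class is a power of a simple class if and only if its square has cobracket zero. The hypothesis $n\geq 2$ cannot be dropped on any surface with nonabelian fundamental group (Proposition \ref{sharp}).

We recall what was known. Le Donne \cite{LeDonne} answered Turaev's question positively in genus zero. It has been conjectured that in genus zero the cobracket also counts self-intersections (see the introduction of \cite{ChasKabirajBracket}); Proposition \ref{sharp} disproves this. For surfaces with boundary, Chas and Krongold \cite{ChasKrongold} proved by combinatorics of words that $\Delta(\beta^n)=0$ forces $\beta$ to be simple when $n\geq 3$, and they obtained the count in Theorem \ref{powers} when $n\geq 4$. They checked the vanishing statement for $n=2$ by computer on a large number of classes and left it open. Their argument does not cover closed surfaces. Chas and Kabiraj \cite{ChasKabiraj} showed that two self-intersection points of a geodesic whose terms cancel have equal angles and cut off loops of equal lengths.

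Theorem \ref{powers} comes from a short argument in hyperbolic geometry. The proof of Theorem \ref{zeros} has two parts. On the one-holed torus we pull a curve tight around the puncture, as in the peg-board diagrams of Hanselman, Rasmussen and Watson \cite[Section 7.1]{HRW}, and exhibit terms that cannot cancel. On a general surface we show that each cancellation takes place in a subgroup of rank two, and that when $\Delta(\alpha)=0$ a single such subgroup contains them all. This second part is related to work of Kent \cite{Kent}, Louder and McReynolds \cite{LouderMcReynolds}, and Louder and Wilton \cite{LouderWilton} on rank two subgroups of free groups.

\section{The Turaev Cobracket of a Closed Geodesic}

\subsection{The Turaev Cobracket}
Let $a:S^1\to F$ be an immersed loop with transverse self-intersections. A \emph{crossing} of $a$ is an \emph{ordered} pair $p=(t_1,t_2)$ of distinct points of $S^1$ with $a(t_1)=a(t_2)$. Thus a double point gives two crossings. We set $\sgn(p)=1$ if $(a'(t_1),a'(t_2))$ is a positive basis, and $\sgn(p)=-1$ otherwise. The \emph{first loop} $X_p$ follows $a$ from $t_1$ to $t_2$, and the \emph{second loop} $Y_p$ follows $a$ from $t_2$ to $t_1$. Writing square brackets for free homotopy classes,
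$$\Delta([a])=\sum_p \sgn(p)\,[X_p]\otimes[Y_p],$$
where terms containing the trivial class are omitted. The sum depends only on $[a]$ \cite{Turaev}.

Powers of simple classes have cobracket zero, and so do the classes in part (2) of Theorem \ref{zeros} \cite{Chas}. One way to see the latter is that the kernel of $\Delta$ is closed under the Goldman bracket, by the Lie bialgebra identity of \cite{Turaev}, and the bracket of $[u^i]$ and $[v^j]$ is $\pm ij\,[u^iv^j]$. We will also use the formula
\begin{equation}\label{mpower}
m(\beta^n)=n^2m(\beta)+n-1\qquad(\beta\text{ primitive},\ n\geq 1),
\end{equation}
which is derived in \cite[Section 3]{Cahn} from the work of Hass and Scott \cite{HassScott}.

\subsection{Hyperbolic Surfaces and Their Covers}
If $\pi_1(F)$ is abelian, every class is a power of a simple class and both theorems are immediate. So we assume that $\pi_1(F)$ is nonabelian. We replace $F$ by its interior and give it a complete hyperbolic metric without cusps. Then $F=\HH^2/\Gamma$, and every nontrivial $c\in\Gamma$ has an axis and a translation length $\ell(c)>0$. For $G\leq\Gamma$ we write $F_G=\HH^2/G$, and we write $\Delta_G$ for the cobracket on $F_G$. The following facts are standard.
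\textit{\begin{enumerate}
\item Either $F_G$ is closed of genus at least two, or $F_G$ is noncompact and $G$ is free. The second case holds whenever $\dim H_1(G;\Q)\leq 3$.
\item If $G$ is free of rank two, then $F_G$ is the interior of a one-holed torus or of a pair of pants.
\item Commuting nontrivial elements of $\Gamma$ have the same axis. A nonabelian subgroup of $\Gamma$ has trivial centralizer in $PSL_2(\R)$.
\item The closed geodesic in a primitive class $\beta$ has transverse self-intersections and exactly $2m(\beta)$ crossings \cite{FHS}.
\end{enumerate}}

Let $h$ be the geodesic in a primitive class $\beta$. As in \cite[Section 3]{Cahn}, perturb $h^n$ so that it has $n^2$ crossings near each crossing of $h$, and $n-1$ further double points. The latter contribute $\sum_{k=1}^{n-1}(\beta^k\otimes\beta^{n-k}-\beta^{n-k}\otimes\beta^k)=0$. The former give
\begin{equation}\label{formula}
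\Delta(\beta^n)=n\sum_p\ \sum_{\substack{I+J=n-1\\ I,J\geq 0}}\sgn(p)\,[(X_pY_p)^IX_p]\otimes[(Y_pX_p)^JY_p],
\end{equation}
where $p$ runs over the crossings of $h$. Before any cancellation this sum has $2n^2m(\beta)$ terms.

\subsection{Lassos}
A \emph{lasso} is a loop which is geodesic except at its base point, where it turns left or right through an angle $\theta\in(0,\pi)$. All the loops in \eqref{formula} are lassos. If $\sgn(p)=1$, the first factor turns right and the second turns left. If $\sgn(p)=-1$, the directions are reversed. Lassos are the teardrop geodesics of \cite{ChasKabiraj}, where the formula below also appears.

\begin{lem}\label{lasso}
Let $\lambda$ be a lasso of length $s$ and turning angle $\theta$. Lift it to a segment $[z,cz]$ with $c\in\Gamma$, and let $P=\bigcup_{k\in\Z}c^k[z,cz]$. Then $c\neq 1$ and
$$\cosh(\ell(c)/2)=\cosh(s/2)\cos(\theta/2).$$
The broken line $P$ is disjoint from the axis $L$ of $c$ and meets each perpendicular to $L$ once. It lies to the left of $L$ if $\lambda$ turns right, and to the right of $L$ if $\lambda$ turns left.
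\end{lem}
\noindent\textit{Proof.} We have $c\neq1$ since $z\neq cz$. The isometry $c$ is a translation by $s$ composed with a rotation by $\pm\theta$ about a point of the line of translation, so its trace is $\pm2\cosh(s/2)\cos(\theta/2)$. Since $\theta\neq 0$, the point $z$ is not on $L$. The points $c^kz$ lie on one side of $L$ at a fixed distance from it. Two consecutive ones and their projections to $L$ span a Saccheri quadrilateral, whose summit angles are acute. Hence $P$ turns towards $L$ at each vertex, and the remaining claims follow.
\qed

\section{Proofs of Theorems}
\noindent We first prove Theorem \ref{powers}, which reduces Theorem \ref{zeros} to primitive classes. Next we prove Theorem \ref{zeros} on the one-holed torus. Finally we use subgroups of rank two to reduce the general case to that one.

\subsection{Powers of Loops}
Let $h$ be a primitive closed geodesic of length $\ell$. A \emph{lasso of $h$} is a loop $(X_pY_p)^IX_p$, where $p$ is a crossing of $h$ and $I\geq 0$. We call $I$ its \emph{index}. Reversing the order of $p$ shows that the second factors in \eqref{formula} are also lassos of $h$.

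\begin{lem}\label{index}
Freely homotopic lassos of $h$ have the same index.
\end{lem}
\noindent\textit{Proof.} Let $x\in(0,\ell)$ be the length of $X_p$ and $\theta$ its turning angle, and let $c\in\Gamma$ represent $(X_pY_p)^IX_p$. Lemma \ref{lasso} applied to $X_p$ gives $\cosh(x/2)\cos(\theta/2)>1$. Therefore
$$\cosh\frac{\ell(c)}2=\cosh\frac{I\ell+x}2\cos\frac\theta2\geq\cosh\frac{I\ell}2\cosh\frac x2\cos\frac\theta2>\cosh\frac{I\ell}2.$$
Thus $I\ell<\ell(c)\leq I\ell+x<(I+1)\ell$, and $\ell(c)$ determines $I$.
\qed

\begin{lem}\label{strip}
Two lassos of $h$ of positive index which turn in opposite directions are not freely homotopic.
\end{lem}
\noindent\textit{Proof.} Let $A$ be a lift of $h$ to $\HH^2$, and let $g\in\Gamma$ translate $A$ by $\ell$. Lift the lasso which turns right to a segment $[z,cz]$ of $A$, and the other to a segment $[z',c'z']$ of $A$. Both segments are longer than $\ell$. Suppose that $c'=\gamma c\gamma^{-1}$ for some $\gamma\in\Gamma$. The group $G=\langle g,c,\gamma\rangle$ has three generators, so $F_G$ is noncompact by Fact (1).

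By Lemma \ref{lasso}, the broken lines
$$P=\bigcup_k c^k[z,cz]\qquad\text{and}\qquad P'=\bigcup_k c^k\gamma^{-1}[z',c'z']$$
lie to the left and to the right of the axis of $c$, respectively. Let $R$ be the closed strip between them, and let $C$ be its image in $F_G$. Since $R/\langle c\rangle$ is compact, $C$ is compact. The interior of $R$ maps into the interior of $C$, so the frontier of $C$ lies in the image of $A$.

Let $w$ be a point of $A$ which is not in the $G$-orbit of $z$ or $z'$. Some translate $g^kw$ is interior to $[z,cz]$, and $R$ contains a small half-disc to the right of $A$ at this point. Some translate $g^{k'}w$ is interior to $[z',c'z']$, and $\gamma R$ contains a small half-disc to the left of $A$ at that point. So $C$ contains a whole neighborhood of the image of $w$.

Hence the frontier of $C$ has at most two points. Two points do not separate a surface, and $C$ is closed with nonempty interior, so $C=F_G$. This is impossible, because $F_G$ is noncompact.
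\qed

\noindent\textit{Proof of Theorem \ref{powers}.} Suppose that two terms of \eqref{formula} have opposite signs and the same pair of classes. Their first factors are homotopic lassos turning in opposite directions, and so are their second factors. By Lemma \ref{index}, the first factors have a common index $I$ and the second factors have a common index $J$. Since $I+J=n-1\geq1$, one of these indices is positive, contradicting Lemma \ref{strip}. So nothing cancels, and $t(\Delta(\beta^n))=2n^2m(\beta)$. The second formula follows from \eqref{mpower}.
\qed

\subsection{Polygons on the One-Holed Torus}\label{polygons}
Let $T$ be the one-holed torus obtained from the flat torus $\R^2/\Z^2$ by replacing the origin with its circle of directions. Let $\partial$ be the class of the loop which runs counterclockwise once around this circle. A primitive vector $w\in\Z^2$ determines a straight arc in $T$, which leaves the boundary at the direction $w$ and returns at the direction $-w$. It also determines a simple class, which we again call $w$.

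A \emph{polygon} is a cyclic sequence $(w_1,\phi_1,\dots,w_N,\phi_N)$, with $N\geq1$, of primitive vectors $w_k$ and real numbers $\phi_k$, such that rotation by $\phi_k$ carries the direction of $-w_k$ to that of $w_{k+1}$. It describes a loop in $T$, which follows the \emph{side} $w_k$, then runs along the boundary through the signed angle $\phi_k$, then follows $w_{k+1}$, and so on. Its \emph{length} is $\sum|w_k|$. The polygon is \emph{taut} if $|\phi_k|\geq\pi$ for all $k$. It is \emph{straight} if all the $\phi_k$ equal $\pi$ or all equal $-\pi$.

Let $|\alpha|$ be the infimum of the Euclidean lengths of the loops in $\alpha$, where arcs of the boundary have length zero. Taut polygons are the singular peg-board diagrams of \cite{HRW}, and the next lemma collects their standard properties.

\begin{lem}\label{taut}
Let $\alpha$ be a class on $T$.
\begin{enumerate}
\item A polygon in $\alpha$ has length at least $|\alpha|$, with equality if and only if it is taut.
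\item If $\alpha$ is a power of $\partial$, it contains no taut polygon.
\item If $\alpha=w^r$ with $w$ a primitive vector and $r\geq1$, it contains exactly two taut polygons, the straight ones with $r$ sides equal to $w$.
\item Every other class contains exactly one taut polygon, and it is not straight.
\end{enumerate}
\end{lem}
\noindent\textit{Proof.} Let $E$ be the metric completion of the universal cover of the interior of $T$. It is a simply connected complex of Euclidean triangles with finitely many shapes, and the link of each vertex is a line. So $E$ is a complete CAT(0) space \cite[Chapter II.5]{BH}, and each deck transformation either fixes a point or has an axis \cite{Bridson}. Those with a fixed point represent the powers of $\partial$.

A taut polygon lifts to a local geodesic, hence to an axis, and a polygon which is not taut can be shortened. This proves (1) and (2). An axis which meets a vertex projects to a taut polygon. An axis which meets no vertex projects to a closed straight line, and then the class is some $w^r$. Two axes of one isometry bound a flat strip \cite[Theorem II.2.13]{BH}, and there is no vertex in the interior of such a strip. This gives (4). For $w^r$, it shows that the axes fill a lift of the cylinder of lines parallel to $w$. The two boundary lines of this lift give the polygons in (3).
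\qed

To compute the cobracket of a taut polygon in $\alpha$, we draw it as follows. Fix a thin collar of the boundary of $T$. Outside the collar, draw the sides as straight segments, and displace coinciding sides very slightly, in any order, to disjoint parallel segments. Inside the collar, join side $k$ to side $k+1$ by an arc, called \emph{corner $k$}. We view the universal cover of the collar as a half-plane, whose edge is the line of angles on which the sides end, and we take the lifts of the corners to be semicircles. Corner $k$ sweeps out an angle $\tilde\phi_k$, which differs from $\phi_k$ only by the small displacement. There are three kinds of double points.
\begin{itemize}
\item[(A)] Two nonparallel sides cross. Both resulting loops can be shortened at the crossing, so their classes satisfy $|[X]|+|[Y]|<|\alpha|$.
\item[(B)] Corners $k\neq l$ cross. The two loops are homotopic to polygons with sides $w_{k+1},\dots,w_l$ and $w_{l+1},\dots,w_k$. Their lengths add up to $|\alpha|$, and their angles add up to $\sum\phi_j$.
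\item[(C)] Corner $k$ crosses itself. This happens once for each integer $r$ with $0<2\pi r<|\tilde\phi_k|$. One loop is $\partial^{\pm r}$, with the sign of $\phi_k$. The other is the polygon obtained by decreasing $|\phi_k|$ by $2\pi r$.
\end{itemize}

Suppose $N\geq 2$ and $\epsilon=\pm1$. Let $D_k^\epsilon$ be the polygon obtained by deleting the side $w_k$ and replacing the angles $\phi_{k-1}$ and $\phi_k$ by the single angle $\phi_{k-1}+\phi_k-\epsilon\pi$. We call $(k,\epsilon)$ \emph{active} if either
\begin{itemize}
\item[(i)] $\phi_{k-1}$ and $\phi_k$ both have sign $\epsilon$, and they are not both equal to $\epsilon\pi$; or
\item[(ii)] $\phi_{k-1}$ and $\phi_k$ have opposite signs, and $\epsilon(\phi_{k-1}+\phi_k)\leq0$.
\end{itemize}
In either case $D_k^\epsilon$ is taut.

\begin{lem}\label{deletion}
Suppose $\alpha$ contains a taut polygon with an active pair $(k,\epsilon)$ such that $D^\epsilon_k$ is not straight. Then $\Delta(\alpha)\neq0$.
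\end{lem}
\noindent\textit{Proof.} A reflection of $T$ negates all angles, so we may assume $\epsilon=1$. Let $a=w_k$ and let $\eta$ be the class of $D^+_k$. Then $|a|+|\eta|=|\alpha|$. We show that $a\otimes\eta$ has nonzero coefficient in $\Delta(\alpha)$.

Crossings of type (A) do not contribute, by length. Those of type (C) do not contribute, since neither $a$ nor $\eta$ is a power of $\partial$. If a crossing of type (B) contributes, both of its polygons are taut by Lemma \ref{taut}(1). The first is then $(a,\pm\pi)$, and the second is $D_k^+$, the only taut polygon in $\eta$. Comparing the sums of the angles shows that the first is $(a,\pi)$.

Let $\mathcal J$ be the set of $j$ such that $w_j=a$ and $D_j^+=D_k^+$ as cyclic sequences. For $j\in\mathcal J$, lift corner $j-1$ to a semicircle from $x$ to $y$, and corner $j$ to a semicircle from $x'$ to $y'$, so that before the displacement
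$$y-x'=\pi,\qquad x'-x=\phi_{j-1}-\pi,\qquad y'-y=\phi_j-\pi,\qquad y'-x=\psi_j:=\phi_{j-1}+\phi_j-\pi.$$
Note that $|\psi_j|\geq\pi$, since $D^+_j$ is taut. By the previous paragraph, the coefficient of $a\otimes\eta$ is the sum over $j\in\mathcal J$ of the intersection numbers of these pairs of semicircles. Two semicircles cross exactly when their endpoints interlace. So, up to a sign independent of $j$, the intersection number is
$$\tfrac12\big(\sgn(y-x')+\sgn(x'-x)+\sgn(y'-y)-\sgn(y'-x)\big).$$

The displacement affects these signs only when $\phi_{j-1}$ or $\phi_j$ equals $\pi$. If $\phi_j=\pi$, then $w_{j+1}=w_j$ and $D^+_{j+1}=D^+_j$, so $j\in\mathcal J$ if and only if $j+1\in\mathcal J$. In this case, $\sgn(y'-y)$ for the index $j$ compares the initial points of the parallel sides $j+1$ and $j$, while $\sgn(x'-x)$ for the index $j+1$ compares their terminal points. The side which lies on the left has the larger angle at its initial point and the smaller angle at its terminal point. So these two signs cancel. With the convention $\sgn(0)=0$, the coefficient is therefore $\pm\sum_{j\in\mathcal J}\iota_j$, where
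$$\iota_j=\tfrac12\big(1+\sgn(\phi_{j-1}-\pi)+\sgn(\phi_j-\pi)-\sgn(\psi_j)\big).$$

If $\phi_{j-1}$ and $\phi_j$ are both negative, then $\iota_j=0$. If both are positive, then $\iota_j\geq0$, with equality only when both equal $\pi$. If they have opposite signs and $\phi$ is the positive one, then $\iota_j=\frac12(\sgn(\phi-\pi)-\sgn(\psi_j))$. This is positive when $\psi_j\leq-\pi$. It is zero when $\psi_j\geq\pi$, because then $\phi\geq3\pi$. Thus every $\iota_j$ is nonnegative, and $\iota_k>0$ because $(k,1)$ is active.
\qed

\subsection{Classes with Cobracket Zero on the One-Holed Torus}
The group $SL_2(\Z)$ acts on $T$, and we will use it to choose convenient coordinates.

\begin{lem}\label{coords}
Let $w_1,w_2$ be primitive vectors with $w_1=w_2$ or $\det(w_1,w_2)>0$. After applying an element of $SL_2(\Z)$, one of the following holds:
\begin{itemize}
\item[(a)] $w_1=(p,1)$ with $p\geq1$, and $w_2=(1,1)$;
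\item[(b)] $w_1=(p_1,q_1)$ with $p_1>q_1\geq1$, and $w_2=(p_2,q_2)$ with $q_2>p_2\geq1$.
\end{itemize}
\end{lem}
\noindent\textit{Proof.} If $w_1=w_2$, we can arrange (a) with $p=1$. Otherwise let $\Omega$ be the convex hull of the nonzero lattice points in the cone spanned by $w_1$ and $w_2$. Let $w_1=e_0,e_1,\dots,e_r=w_2$ be the consecutive lattice points on the boundary of $\Omega$. Then $\det(e_{k-1},e_k)=1$, and $e_{k-1}+e_{k+1}=c_ke_k$ with integers $c_k\geq2$ for $0<k<r$ (see \cite[Section 2.6]{Fulton}).

If every $c_k$ equals $2$, send $e_{r-1}$ to $(2,1)$ and $e_r$ to $(1,1)$. Then $w_1=(r+1,1)$, which is (a). If some $c=c_k$ is at least $3$, send $e_{k-1}$ to $(2,1)$ and $e_k$ to $(1,1)$, so that $e_{k+1}=(c-2,c-1)$. By convexity, all points $(x,y)$ of $\Omega$ satisfy $y\geq1$ and $(c-2)x-(c-3)y\geq1$. So $w_1$ and $w_2$ lie in the open first quadrant, on opposite sides of $e_k$, which is (b).
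\qed

\begin{thm}\label{torus}
Let $\alpha$ be a primitive class on $T$ which is not simple. If $\Delta(\alpha)=0$, then $\alpha=[u^iv^j]$ with $i,j\geq2$, where $u$ and $v$ are simple loops which cross once and generate $\pi_1(T)$.
\end{thm}
\noindent\textit{Proof.} By Lemma \ref{taut}, $\alpha$ contains a taut polygon $(w_1,\phi_1,\dots,w_N,\phi_N)$ which is not straight.

\noindent\textbf{Step 1:} \emph{If $N\geq2$, then $N=2$ and $\phi_2=-\phi_1$.} There is a $k$ with $(\phi_{k-1},\phi_k)\neq\pm(\pi,\pi)$, and then $(k,\epsilon)$ is active for some $\epsilon$. By Lemma \ref{deletion}, $D_k^\epsilon$ is straight, so its new angle is $\pm\pi$. In case (i) the new angle exceeds $\pi$ in absolute value. So we are in case (ii), and $\phi_{k-1}+\phi_k=0$. Now $(k,1)$ and $(k,-1)$ are both active, so $D_k^+$ and $D_k^-$ are both straight. Their new angles are $-\pi$ and $\pi$, while their other $N-2$ angles agree. Hence $N=2$.

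After reflecting (if $N=1$) or renumbering (if $N=2$), we may assume $\phi_1>0$.

\noindent\textbf{Step 2:} \emph{We have $N=2$ and $\pi\leq\phi_1<2\pi$.} If $N=1$, then $\phi_1$ is an odd multiple of $\pi$ other than $\pi$. So it suffices to rule out $\phi_1\geq2\pi$. Suppose this inequality holds. If $\phi_1=2\pi s$ for an integer $s$, then $N=2$ and $w_2=-w_1$. In that case we order the two parallel sides so that $\tilde\phi_1>2\pi s$, and then $|\tilde\phi_2|<2\pi s$. In all cases corner $1$ has a double point with a loop in the class $\partial$. We claim that no other loop at any double point lies in $\partial$.

Double points of type (A) occur only when $w_1$ and $w_2$ are independent, and their loops have homology classes $\sigma w_1+\tau w_2$ with $0<\sigma,\tau<1$. Loops of type (B) have homology class $w_1$ or $w_2$. So none of these is null-homologous. The loops of type (C) are distinct powers of $\partial$, together with polygons homologous to $\alpha$. The latter are null-homologous only when $\phi_1=2\pi s$, and then they are
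$$(w_1,2\pi(s-r),w_2,-2\pi s)\quad(1\leq r\leq s),\qquad (w_1,2\pi s,w_2,-2\pi(s-r))\quad(1\leq r<s).$$
All of these are taut, except for the one with $r=s$, which lies in $\partial^{-s}$. This proves the claim, and it also shows that the loop paired with $\partial$ is nontrivial. So $\Delta(\alpha)$ has exactly one term with first factor $\partial$, a contradiction.

\noindent\textbf{Step 3:} \emph{The word of $\alpha$.} The direction of $w_2$ is that of $w_1$ rotated by $\phi_1-\pi\in[0,\pi)$, so we may choose coordinates as in Lemma \ref{coords}. Let $u$ and $v$ be the horizontal and vertical loops through $(\frac12,\frac12)$. To read off the word of a loop, we lift it to the plane and record $u$ when it crosses a vertical lattice line to the right, and $v$ when it crosses a horizontal lattice line upwards. Let $M_1$ and $M_2$ be the words recorded by the two sides. Corner $1$ records $uv$ and corner $2$ records $vu$, so
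$$\alpha=[M_1\,uv\,M_2\,vu].$$
In case (a), $M_1=u^{p-1}$ and $M_2$ is empty, so $\alpha=[u^{p+1}v^2]$.

Consider case (b). Side $1$ has slope less than $1$, so $M_1$ begins and ends with $u$ and does not contain $vv$. Likewise $M_2$ begins and ends with $v$ and does not contain $uu$. In the unit square, the last piece of side $1$ crosses the first piece of side $2$, and the last piece of side $2$ crosses the first piece of side $1$. These two double points give the terms
$$[uv]\otimes[M_2\,vu\,M_1]-[vu]\otimes[M_1\,uv\,M_2].$$
No other term has a first factor of homology class $(1,1)$. Indeed, there are no double points of type (C), and loops of type (B) have homology class $w_1$ or $w_2$. A loop of type (A) is determined by the corner it contains and by its homology class $\sigma w_1+\tau w_2$, since $\sigma$ and $\tau$ locate the double point on the two sides.

So the two displayed terms cancel, and the positive words $(uM_1)(M_2v)$ and $(M_1u)(vM_2)$ are cyclic permutations of each other. In each of these cyclic words, $uu$ occurs only inside the first block and $vv$ only inside the second. Hence $vvuu$ can occur only where the end of the second block meets the beginning of the first. It does occur there in $(uM_1)(M_2v)$. The two words are therefore equal as linear words, so $uM_1=M_1u$ and $M_2v=vM_2$. It follows that $M_1=u^{p_1-1}$ and $M_2=v^{q_2-1}$, and $\alpha=[u^{p_1+1}v^{q_2+1}]$.
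\qed

\subsection{Canceling Terms and Subgroups of Rank Two}
We return to $F=\HH^2/\Gamma$. Let $\alpha$ be a primitive class, represented by $g\in\Gamma$ and by the geodesic $h$. Let $\tilde h:\R\to\HH^2$ be a unit speed lift of $h$ to the axis of $g$. For each crossing $p=(t_1,t_2)$ of $h$, choose real representatives with $t_1<t_2<t_1+\ell(g)$, and define $x_p,y_p\in\Gamma$ by
$$x_p\tilde h(t_1)=\tilde h(t_2),\qquad g=x_py_p.$$
These elements represent $X_p$ and $Y_p$. They do not commute, because $x_p$ does not preserve the axis of $g$. If $K\leq\Gamma$ contains $g$, then $\tilde h$ projects to a closed geodesic $h_K$ on $F_K$. The crossings of $h_K$ are exactly the crossings $p$ of $h$ with $x_p\in K$. They have the same signs as in $F$, and their loops are represented by $x_p,y_p\in K$.

We say that crossings $p$ and $q$ \emph{cancel} if they have opposite signs and
$$x_q=\gamma x_p\gamma^{-1},\qquad y_q=\delta y_p\delta^{-1}$$
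for some $\gamma,\delta\in\Gamma$. For each such ordered pair we fix $\gamma$ and $\delta$ and put $H_{p,q}=\langle x_p,y_p,\gamma,\delta\rangle$. This group contains $g$, $x_q$ and $y_q$.

\begin{lem}\label{ranktwo}
The group $H=H_{p,q}$ is free of rank two.
\end{lem}
\noindent\textit{Proof.} Since $x_py_p=x_qy_q$, the group $H$ is a quotient of
$$\Pi=\langle x,y,c,d\mid xy=cxc^{-1}dyd^{-1}\rangle,$$
with $xy$ mapping to $g$. This is the fundamental group of the closed surface of genus two obtained by doubling a pair of pants with boundary curves $x$, $y$ and $xy$. In particular, $xy$ is represented by a simple closed curve.

Suppose $F_H$ is closed. Since $H$ has four generators, $F_H$ has genus two. Surface groups are Hopfian, so $\Pi\to H$ is an isomorphism, and it is induced by a homeomorphism by the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FarbMargalit}. Then $g$ is simple on $F_H$. But $p$ is a crossing of the geodesic $h_H$, a contradiction.

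So $H$ is free, and $H^1(H;\Q)$ embeds in $H^1(\Pi;\Q)$ as an isotropic subspace for the cup product. Hence $H$ has rank at most two. It is nonabelian, so its rank is two.
\qed

For subgroups of a free group, the next lemma follows from a theorem of Kent \cite{Kent} and of Louder and McReynolds \cite{LouderMcReynolds}. We give a proof which also covers closed surfaces.

\begin{lem}\label{join}
Let $H,K\leq\Gamma$ be free of rank two. If $H\cap K$ is nonabelian, then $G=\langle H,K\rangle$ is free of rank two.
\end{lem}
\noindent\textit{Proof.} Let $\mathcal T(G)$ be the Teichm\"uller space of complete hyperbolic structures without cusps on $F_G$, viewed as conjugacy classes of representations $G\to PSL_2(\R)$. Fenchel--Nielsen coordinates identify it with $\R^{-3\chi(F_G)}$. Restriction gives a continuous map
$$\mathcal T(G)\longrightarrow\mathcal T(H)\times\mathcal T(K)\cong\R^6.$$
This map is injective. Indeed, if two representations agree on $H$ and are conjugate on $K$, then the conjugating element centralizes the image of $H\cap K$, and so it is trivial.

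Suppose $\chi(F_G)\leq-2$. By invariance of domain, the image is then open. Take $1\neq w\in H\cap K$. On the image, the length of $w$ in the first factor equals its length in the second factor. So the length of $w$ is constant on an open subset of $\mathcal T(H)$, and by analyticity on all of $\mathcal T(H)$. This is false: by thickening a graph with long edges, we can make all closed geodesics on $F_H$ as long as we like. Hence $\chi(F_G)=-1$, so $F_G$ is not closed and $G$ is free of rank two.
\qed

We also need the following theorem from \cite{BaumslagSteinberg}; see also \cite{Baumslag}.

\begin{thm}[Baumslag, Steinberg]\label{BS}
Let $W$ be an element of the free group on $z_1,\dots,z_r$ which is neither a proper power nor a member of a basis. If elements $f_1,\dots,f_r,f$ of a free group satisfy $W(f_1,\dots,f_r)=f^n$ with $n\geq2$, then they generate a subgroup of rank at most $r-1$.
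\end{thm}

This applies to $W=z_1^{n_1}\cdots z_r^{n_r}$ when $r\geq2$ and all $|n_k|\geq2$. Such a word is not a proper power. It is not a member of a basis either, since $\langle z_1,\dots,z_r\mid W\rangle$ maps onto a free product of $r$ nontrivial cyclic groups, which needs $r$ generators by Grushko's theorem.

\begin{prop}\label{onegroup}
Let $\alpha$ be primitive and not simple, with $\Delta(\alpha)=0$. Then there is a subgroup $K\leq\Gamma$ containing $g$ and every $x_p$ such that $F_K$ is the interior of a one-holed torus.
\end{prop}
\noindent\textit{Proof.} The geodesic $h$ has crossings, and each of them cancels with some crossing. Let $\mathcal F$ be the set of subgroups of $\Gamma$ which are free of rank two and are generated by some of the groups $H_{p,q}$. This set is finite, and by Lemma \ref{ranktwo} it contains every $H_{p,q}$. Let $K$ be a maximal member of $\mathcal F$.

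We claim that $\Delta_K([g])=0$. Let $p$ be a crossing of $h_K$, and let $q$ be any crossing of $h$ which cancels with $p$. Then $K\cap H_{p,q}$ contains $x_p$ and $y_p$, so it is nonabelian. By Lemma \ref{join} and maximality, $H_{p,q}\leq K$. Thus $q$ is a crossing of $h_K$, and its loops are homotopic to those of $p$ in $F_K$. Applying the same argument to $q$ gives the same conclusion for the crossings that cancel with $q$. So every crossing of $h$ which contributes to the coefficient of $[x_p]\otimes[y_p]$ in $\Delta(\alpha)$ also contributes to its coefficient in $\Delta_K([g])$. The converse is clear. The two coefficients are therefore equal, which proves the claim.

The class of $g$ on $F_K$ is primitive, and it is not simple because $h_K$ has a crossing. By Le Donne's theorem \cite{LeDonne}, every class with cobracket zero on a punctured sphere is a power of a simple class. So $F_K$ is not a pair of pants, and it must be a one-holed torus. By Theorem \ref{torus}, $K$ has a basis $u,v$ such that $g=u^iv^j$ with $i,j\geq2$.

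Let $K'$ be another maximal member of $\mathcal F$. In the same way, it has a basis $u',v'$ with $g=(u')^{i'}(v')^{j'}$ and $i',j'\geq2$. The four generators of $G=\langle K,K'\rangle$ satisfy
$$(u')^{-i'}u^iv^j=(v')^{j'}.$$
Hence $\dim H_1(G;\Q)\leq3$, and $G$ is free by Fact (1). By Theorem \ref{BS} it has rank two. So $G\in\mathcal F$, and $K=G=K'$. Thus $K$ is the only maximal member of $\mathcal F$. It contains every $H_{p,q}$, and hence every $x_p$.
\qed

\noindent\textit{Proof of Theorem \ref{zeros}.} We noted in Section 2 that the listed classes have cobracket zero. Conversely, suppose that $\Delta(\alpha)=0$ and that $\alpha$ is not a power of a simple class. By Theorem \ref{powers}, $\alpha$ is primitive. Let $K$ be as in Proposition \ref{onegroup}.

Every crossing of $h$ is a crossing of $h_K$, so the covering $F_K\to F$ is injective on the image of $h_K$. It therefore embeds a small regular neighborhood $U$ of this image. A boundary curve of $U$ is null-homotopic in $F_K$ if and only if it is null-homotopic in $F$. Such a curve bounds a disc in each surface, and the disc lies outside $U$ because $U$ contains an essential loop. Filling in these discs gives homeomorphic $\pi_1$-injective subsurfaces $S_K\subset F_K$ and $S\subset F$. Their fundamental group is nonabelian, and $S$ contains $h$.

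Since $F_K$ is a one-holed torus, $S_K$ is either a one-holed torus or a pair of pants with two boundary curves that are parallel in $F_K$. In the first case put $T'=S$. In the second case the corresponding boundary curves of $S$ are disjoint, essential and homotopic in $F$, so they cobound an annulus. This annulus cannot contain $S$, and we let $T'$ be its union with $S$.

In both cases $T'$ is a one-holed torus in $F$ with essential boundary, and $\alpha$ comes from a class $\alpha'$ on $T'$. After an isotopy, $T'$ has geodesic boundary. Each nontrivial class on $T'$ then contains a closed geodesic of $F$, so distinct classes on $T'$ remain distinct on $F$. It follows that $\alpha'$ has cobracket zero on $T'$. It is primitive and not simple, since this is true of $\alpha$. Theorem \ref{torus} now shows that $\alpha$ is as in part (2).
\qed

\section{An Example}
\noindent Theorem \ref{zeros} says that all the terms of $\Delta(\alpha)$ rarely cancel. Some of them may still do so, even in genus zero, because a planar surface can have a one-holed torus as a cover.

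Let $F$ be a pair of pants, and let $x$ and $y$ be the two loops of a figure eight onto which $F$ retracts, oriented so that $xy$ passes straight through the double point. Put $u=xy$ and $v=yx$. These two loops define a locally injective map from a wedge of two circles to the figure eight, and the circles cross transversally at the wedge point. So the cover of $F$ corresponding to $\langle u,v\rangle$ is a one-holed torus. On this cover, $u^2v^2$ has a single double point, with loops $uv$ and $vu$. Hence on $F$ the geodesic in the primitive class
$$\alpha=[xyxyyxyx]$$
has a double point whose loops $xyyx$ and $yxxy$ are freely homotopic. The two terms at this point cancel, and $t(\Delta(\alpha))<2m(\alpha)$. The same idea works on every surface.

\begin{prop}\label{sharp}
If $\pi_1(F)$ is nonabelian, there is a primitive class $\alpha$ on $F$ with $t(\Delta(\alpha))<2m(\alpha)$.
\end{prop}
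\noindent\textit{Proof.} The group $\Gamma$ contains two elements whose axes cross. Sufficiently high powers $u$ and $v$ of these generate a Schottky group $K$ such that $F_K$ is a one-holed torus, on which $u$ and $v$ are simple loops crossing once. Let $g=u^2v^2$. If $g=f^n$ with $f\in\Gamma$ and $n\geq2$, then $\langle u,v,f\rangle$ is free by Fact (1) and cyclic by Theorem \ref{BS}, which is absurd. So $\alpha=[g]$ is primitive.

On $F_K$ the class of $g$ is not simple, since its homology class is $(2,2)$, and it has cobracket zero. So two crossings of its geodesic cancel on $F_K$. They are also canceling crossings of the geodesic on $F$. By Fact (4), $t(\Delta(\alpha))\leq2m(\alpha)-2$.
\qed

\begin{thebibliography}{99}

\bibitem{Baumslag} G.~Baumslag, \emph{Residual nilpotence and relations in free groups}, J. Algebra \textbf{2} (1965), 271--282.

\bibitem{BaumslagSteinberg} G.~Baumslag and A.~Steinberg, \emph{Residual nilpotence and relations in free groups}, Bull. Amer. Math. Soc. \textbf{70} (1964), 283--284.

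\bibitem{Bridson} M.~R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2143--2146.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{Cahn} P.~Cahn, \emph{A generalization of the Turaev cobracket and the minimal self-intersection number of a curve on a surface}, New York J. Math. \textbf{19} (2013), 253--283; arXiv:1004.0532.

\bibitem{Chas} M.~Chas, \emph{Combinatorial Lie bialgebras of curves on surfaces}, Topology \textbf{43} (2004), 543--568.

\bibitem{ChasKabirajBracket} M.~Chas and A.~Kabiraj, \emph{Explicit Lie bracket of closed geodesics on a hyperbolic surface with applications}, arXiv:2308.02006.

\bibitem{ChasKabiraj} M.~Chas and A.~Kabiraj, \emph{Turaev cobracket, synthetic geometry and applications}, arXiv:2610.17235.

\bibitem{ChasKrongold} M.~Chas and F.~Krongold, \emph{Algebraic characterization of simple closed curves via Turaev's cobracket}, J. Topol. \textbf{9} (2016), 91--104; arXiv:1009.2620.

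\bibitem{FarbMargalit} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{FHS} M.~Freedman, J.~Hass and P.~Scott, \emph{Closed geodesics on surfaces}, Bull. London Math. Soc. \textbf{14} (1982), 385--391.

\bibitem{Fulton} W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{HRW} J.~Hanselman, J.~Rasmussen and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024), 391--498; arXiv:1604.03466.

\bibitem{HassScott} J.~Hass and P.~Scott, \emph{Intersections of curves on surfaces}, Israel J. Math. \textbf{51} (1985), 90--120.

\bibitem{Kent} R.~P. Kent IV, \emph{Intersections and joins of free groups}, Algebr. Geom. Topol. \textbf{9} (2009), 305--325.

\bibitem{LeDonne} A.~Le Donne, \emph{On Lie bialgebras of loops on orientable surfaces}, J. Knot Theory Ramifications \textbf{17} (2008), 351--359; arXiv:math/0510659.

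\bibitem{LouderMcReynolds} L.~Louder and D.~B. McReynolds, \emph{Graphs of subgroups of free groups}, Algebr. Geom. Topol. \textbf{9} (2009), 327--335.

\bibitem{LouderWilton} L.~Louder and H.~Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. \textbf{171} (2022), 547--594.

\bibitem{Turaev} V.~G. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 635--704.

\end{thebibliography}

\end{document}
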